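\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\spz}{\rightsquigarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{result}{Main Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
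\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The realization problem for Galois covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $f:Y\to X$ be a branched $G$-cover of smooth complex projective curves. The $\cO_X[G]$-module $f_*\cO_Y$ amounts to a family of vector bundles on $X$, one for each irreducible representation of $G$. We determine, for every $G$ and every $X$, exactly which families occur up to a twist by powers of a line bundle. The only constraints are the Stickelberger relations among the determinants and a duality for each fixed-point-free representation.

We also solve the problem when the local monodromy is confined to given conjugacy classes. The only constraint is then a reduction of structure group, to a reductive group built from the logarithms of the elements in those classes. In both cases it suffices to take a twist whose degree is linear in the genus of $X$ and in the slopes of the bundles. This extends a theorem of Deopurkar and Patel from the standard representation of the symmetric group to all the irreducible representations of any finite group at once.
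\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper has two main results. The first is a classification, up to twist, of the modules $f_*\cO_Y$ that arise from the Galois covers $f:Y\to X$ of a given curve $X$ with a given finite group $G$. It is stated in terms of the character theory of $G$. For example, if $G$ is a nonabelian simple group, then the isotypic pieces of $f_*\cO_Y$ can be prescribed arbitrarily and independently, subject only to explicit relations among their determinants.

The second is the corresponding classification for covers whose local monodromy lies in a prescribed set $c$ of elements of $G$. We attach to $(G,c)$ a connected reductive group $H$ and to each such cover a principal $H$-bundle, from which $f_*\cO_Y$ is recovered. We then prove that \emph{every} principal $H$-bundle, stable or not, comes from a connected cover after a central twist of controlled degree. The first result follows from the second by a computation of $H$.

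\subsection{Conventions and notation}

We work over $\C$ and pass freely between algebraic and holomorphic bundles. Throughout, $X$ is a smooth connected projective curve of genus $g_X$, and $G$ is a nontrivial finite group. We write $\Gh$ for the set of \emph{nontrivial} irreducible representations $\rho$ of $G$, and $V_\rho$ for the space of $\rho$.

A \emph{$G$-cover} $f:Y\to X$ is a smooth projective curve $Y$, possibly disconnected, with a generically free right action of $G$ whose quotient is $X$. If $y$ is a multivalued section of $f$ on a punctured disc around a branch point, one positive turn changes $y$ into $yg$ for some $g\in G$, the \emph{local monodromy}. We fix a generating set $c\subset G\setminus\{1\}$ which is a union of conjugacy classes $C_1,\dots,C_k$. A cover is \emph{of type $c$} if all its local monodromies lie in $c$. The constants implied by $O(\cdot)$ depend only on $G$ and $c$.

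\subsection{Background and earlier work}

For a $G$-cover $f:Y\to X$, put
\[
E_\rho(Y):=\Hom_G(V_\rho,f_*\cO_Y)^\vee,\qquad\text{so that}\qquad
f_*\cO_Y=\cO_X\oplus\bigoplus_{\rho\in\Gh}E_\rho(Y)^\vee\otimes V_\rho .
\]
The bundle $E_\rho(Y)$ has rank $\dim\rho$, and its degree is given by the formula of Chevalley and Weil \cite{CW}. The \emph{realization problem} asks which families $(E_\rho)_{\rho\in\Gh}$ occur.

For abelian $G$ the problem is governed by Pardini's structure theorem \cite{Pa}. For $G=S_d$ and $\rho$ the standard representation, $E_\rho(Y)$ is the Tschirnhausen bundle of the degree $d$ cover $Y/S_{d-1}\to X$. Structure theorems describe this bundle in low degree \cite{Mi,CE}. Deopurkar and Patel \cite{DP} proved, for all $d$, that every vector bundle of rank $d-1$ becomes a Tschirnhausen bundle after a sufficiently positive twist. Without the twist the question is delicate even on $\PP^1$; see Vakil and Vemulapalli \cite{VV} and Frengley and Vemulapalli \cite{FV}.

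Much less is known about the other representations, or about several representations at once. Castryck, Vermeulen and Zhao \cite{CVZ} studied all the $E_\rho(Y)$ for simply branched $S_d$-covers of $\PP^1$. They identified some of them with syzygy bundles, and they found exterior power and duality relations among them. Landesman and Litt \cite{LL} bounded the instability of $E_\rho(Y)$ when the base curve and branch points are general. To our knowledge, no necessary and sufficient condition for realizability, even up to twist, has been given for general $G$.

The arithmetic counterpart is the problem of realizable classes for rings of integers in tame $G$-extensions of a number field. McCulloh \cite{Mc} solved it for abelian $G$ by means of a Stickelberger map; see \cite{AM} for the nonabelian case. The lattice $\Theta$ below is the geometric form of that construction. On a projective curve a bundle carries much more information than its determinant, and our task is to control this extra information.

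\subsection{Summary of the main results}

For $g\in G$, let $s_g\in\C[\langle g\rangle]$ be the unique element with eigenvalues in $[0,1)$ such that $\exp(2\pi i s_g)=g$. This is the operator form of the weighted sum of eigenspaces through which Jarvis, Kaufmann and Kimura express the Chevalley--Weil formula \cite[Lemma 8.5]{JKK}. Put
\[
\age(g):=\bigl(\tr(s_g|V_\rho)\bigr)_{\rho\in\Gh}\in\Q^{\Gh},\qquad
\Theta:=\Z^{\Gh}\cap\sum_{g\in G}\Z\,\age(g).
\]
Let $d_\rho\in\Theta^\vee=\Hom(\Theta,\Z)$ be the coordinate indexed by $\rho$.

We call $\rho$ \emph{fixed-point-free} if $\dim\rho\ge2$ and each element of $G$ either acts trivially on $V_\rho$ or fixes no nonzero vector. For such $\rho$, the linear form
\[
\beta_\rho:=(d_\rho+d_{\rho^*})/\dim\rho
\]
takes the value $0$ or $1$ on each $\age(g)$, so it belongs to $\Theta^\vee$.

\begin{df}\label{df:adm}
A family $(E_\rho)_{\rho\in\Gh}$ of vector bundles on $X$, of ranks $\dim\rho$, is \emph{admissible} if there is a homomorphism $\ell:\Theta^\vee\to\Pic(X)$ with the following properties.
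\begin{enumerate}
\item $\det E_\rho\cong\ell(d_\rho)$ for all $\rho$.
\item For each fixed-point-free $\rho$ there is a perfect pairing $E_\rho\otimes E_{\rho^*}\to\ell(\beta_\rho)$, which is alternating if $\rho\cong\rho^*$.
\end{enumerate}
\end{df}

\begin{result}[see Theorems~\ref{thm:main} and \ref{thm:H}]\label{res:one}
There are positive integers $z_\rho$, for $\rho\in\Gh$, and a constant $K$, all depending only on $G$, with the following property. Let $(E_\rho)$ be a family of vector bundles on $X$, of ranks $\dim\rho$, whose Harder--Narasimhan slopes have absolute value at most $b$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The family $(E_\rho)$ is admissible.
\item[(b)] For some line bundle $L$, there is a $G$-cover $Y\to X$ with $E_\rho(Y)\cong E_\rho\otimes L^{z_\rho}$ for all $\rho$.
\item[(c)] For every line bundle $L$ with $\deg L\ge K(b+g_X+1)$, there is a connected $G$-cover $Y\to X$ with $E_\rho(Y)\cong E_\rho\otimes L^{z_\rho}$ for all $\rho$.
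\end{enumerate}
\end{result}

The slopes of $E_\rho(Y)$ are nonnegative, because $f^*E_\rho(Y)^\vee$ is a subsheaf of a trivial bundle. A twist is therefore necessary, and its degree must in general grow linearly with $b$.

To treat covers of type $c$ we need the following group.

\begin{df}\label{df:H}
Let $\fh\subset\C[G]$ be the Lie subalgebra generated by the $s_g$ with $g\in c$. Let $H_0\subset\C[G]^\times$ be the connected group with Lie algebra $\fh$, and let $\Ht$ be its universal cover. Put $\gt:=\exp_{\Ht}(2\pi i s_g)$, and define
\[
\Lambda:=\pi_1(H_0)\cap\langle\gt: g\in c\rangle,\qquad H:=\Ht/\Lambda .
\]
\end{df}

\begin{result}[see Theorem~\ref{thm:main}]\label{res:two}
Main Result~\ref{res:one} remains true for covers of type $c$, with constants depending on $G$ and $c$, when condition \textup{(a)} is replaced by the following one: there is a principal $H$-bundle $P$ on $X$ such that $E_\rho\cong P\times^HV_\rho$ for all $\rho$.
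\end{result}

The outline of the proof follows \cite{DP}: degenerate the bundle, realize the degenerate bundle by a degenerate cover, and attach rational tails to remove the obstructions to deforming back. In \cite{DP} the tails are rational normal curves in the fibres of a projective bundle. For general $G$ there is no such model, and the main point is to show that suitable tails exist. We need covers of $\PP^1$ whose $H$-bundle is induced from the centre of $H$. We obtain them from a vanishing theorem (Lemma~\ref{lm:vanish}), whose hypothesis holds precisely because the $s_g$ generate $\fh$.

\subsection{Further questions}

We do not determine the least twist that works for a given family, and we make no attempt to optimize $K$. It would also be interesting to have versions of these results for tame covers in positive characteristic, and for the Hermitian lattices attached to Galois number fields.

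\section{Principal bundles on a curve}

This section collects the facts about deformations and degenerations that we use. Here $H$ may be any connected reductive group, equipped with a representation $R$ with finite kernel. Later $R$ will be $\C[G]$.

\subsection{Cocharacters and deformations}

We identify a cocharacter of $H$ with the element $\nu\in\fh$ for which it is $z\mapsto z^\nu$, and we write $[\nu]$ for its class in $\pi_1(H)$. A line bundle $L$ and a cocharacter $\nu$ give an $H$-bundle $L^\nu$. If $\nu$ is central, any $H$-bundle $P$ can be twisted to $P\otimes L^\nu$. A \emph{frame} of $P$ is a local holomorphic section.

Let $\|\nu\|$ be the largest absolute value of an eigenvalue of $\nu$ on $R$. For a simple ideal $\fa\subset\fh$, let $|\nu|_\fa$ be the largest eigenvalue of $\ad\nu$ on $\fa$; the smallest is then $-|\nu|_\fa$. Let $\|P\|$ be the largest absolute value of a Harder--Narasimhan slope of $P\times^HR$.

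An $H$-bundle $Q$ on $X$ has a semiuniversal deformation $(\cK_v)$, parametrized by a neighbourhood of $0$ in $H^1(X,\ad Q)$. Thus, for any holomorphic family $(Q_t)$ with $Q_0=Q$, there is a holomorphic germ $\kappa$ with $\kappa(0)=0$ and $Q_t\cong\cK_{\kappa(t)}$, whose derivative at $0$ is the Kodaira--Spencer map.

We write $P\spz Q$ if $Q$ lies in the closure of $P$ in the stack of $H$-bundles. This relation is transitive and is preserved by central twists. It implies that $P\cong\cK_v$ for points $v$ arbitrarily close to $0$.

\subsection{The projective line}

By Grothendieck \cite{Gr}, every $H$-bundle on $\PP^1$ is isomorphic to some $\cO(\nu):=\cO(1)^\nu$. Its topological type is $[\nu]$. By Ramanathan \cite{Ra}, if $\nu$ and $\nu'$ are dominant and $\nu'-\nu$ is a sum of positive coroots, then $\cO(\nu)\spz\cO(\nu')$.

\begin{lm}\label{lm:P1}
There is a constant $K_0$ such that $\cO(\nu)\spz\cO(\nu')$ whenever $[\nu]=[\nu']$ and $|\nu'|_\fa\ge K_0|\nu|_\fa$ for all simple ideals $\fa$. In particular, this holds if $[\nu]=[\nu']$ and $\nu$ is central.
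\end{lm}

\begin{proof}
We may take $\nu$ and $\nu'$ dominant. Their difference lies in the coroot lattice. The inverse Cartan matrix of $\fa$ has positive entries. Hence the coefficient in $\nu$ of each simple coroot of $\fa$ lies between two fixed positive multiples of $|\nu|_\fa$, and likewise for $\nu'$. For large $K_0$, all coefficients of $\nu'-\nu$ are therefore nonnegative.
\end{proof}

\subsection{Curves of any genus}

Fix a basis $\eta_1,\dots,\eta_l$ of the lattice of central cocharacters.

\begin{lm}\label{lm:degen}
Let $P$ be an $H$-bundle on $X$ and let $x\in X$. There are $M_1,\dots,M_l\in\Pic^0(X)$ and a cocharacter $\nu$ with $\|\nu\|=O(\|P\|+g_X)$ such that
\[
P\spz\cO(x)^\nu\otimes M_1^{\eta_1}\otimes\dots\otimes M_l^{\eta_l}.
\]
\end{lm}

\begin{proof}
Fix a maximal torus $T$ and a Borel subgroup $B\supset T$. A reduction of $P$ to $B$ induces a $T$-bundle $S$, whose degree is a cocharacter of $T$. Conjugating the transition functions by a regular dominant cocharacter shows that $P\spz S$, where we use the same letter for the induced $H$-bundle.

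By Holla and Narasimhan \cite{HN}, the reduction can be chosen so that
\[
\sum_{\alpha>0}\langle\alpha,\deg S\rangle\ge-g_X\dim H/B .
\]
Let $\chi$ be a dominant weight of the image of $H$ in $\mathrm{GL}(R)$. The irreducible module with highest weight $\chi$ is a summand of a tensor product of copies of $R$ and $R^*$. Its highest weight line gives a line subbundle, of degree $\langle\chi,\deg S\rangle$, of the associated bundle. Maximal slopes add under tensor products, so this degree is at most a constant times $\|P\|$. Apply this to multiples of the fundamental weights, and to a basis of the characters of the image and their inverses. Since $\sum_{\alpha>0}\alpha$ is a positive combination of the fundamental weights, we get $\|\deg S\|=O(\|P\|+g_X)$.

Next let $\alpha$ be a root and let $S^\alpha$ be the associated line bundle. If $M$ and $M\otimes S^\alpha$ both have degree at least $2g_X$, we claim that
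\begin{equation}\label{eq:rootmove}
S\spz S\otimes M^{\alpha^\vee}.
\end{equation}
Indeed, these two line bundles have sections with no common zero, which give a subbundle $M^{-1}\subset S^\alpha\oplus\cO_X$. Let $H_\alpha\supset T$ be the Levi subgroup with roots $\pm\alpha$. The subbundle is a reduction of $S\times^TH_\alpha$ to the Borel subgroup with root $-\alpha$, and the $T$-bundle of this reduction is $S\otimes M^{\alpha^\vee}$. This proves \eqref{eq:rootmove}.

The group $\Pic^0(X)$ is divisible, and the simple coroots together with the $\eta_j$ span a sublattice of finite index in the cocharacters of $T$. So we can write
\[
S=\cO(x)^{\deg S}\otimes\bigotimes_{\alpha\text{ simple}}N_\alpha^{\alpha^\vee}\otimes\bigotimes_jM_j^{\eta_j}
\qquad\text{with } N_\alpha,M_j\in\Pic^0(X).
\]
Apply \eqref{eq:rootmove} for each simple root in turn, with $M=N_\alpha^{-1}(n_\alpha x)$ and $n_\alpha$ as small as the degree conditions allow. Each $n_\alpha$ is $O(\|P\|+g_X)$, and the result has the required form.
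\end{proof}

\section{The principal bundle of a cover}

From now on $H$ is the group of Definition~\ref{df:H}. We establish its basic properties, construct the $H$-bundle of a cover, and state the realization theorem.

\subsection{The group $H$}

Let $a\mapsto a^*$ be the antilinear anti-involution of $\C[G]$ with $g^*=g^{-1}$, and let $\tr$ be the trace of the regular representation. Since $s_g^*=s_g$, the algebra $\fh$ is stable under $*$. Hence $\tr(ab^*)$ is a Hermitian inner product on $\fh$, and $\tr(ab)$ is a nondegenerate invariant form. We use the latter to identify adjoint bundles with their duals.

Each $\C s_g$ is the Lie algebra of an algebraic torus. So $H_0$ is the algebraic group generated by these tori \cite[2.2, 7.6]{Bo}. It acts faithfully on $\C[G]$, and completely reducibly because $\fh^*=\fh$. Thus $H_0$ is reductive.

If $g$ has order $r$, then $\gt^r$ is the class of the cocharacter $rs_g$ of $H_0$. These classes lie in $\Lambda$ and span $\pi_1(H_0)\otimes\C=\fh/[\fh,\fh]$. Therefore $\Lambda$ has finite index, and $H$ is a connected reductive group with $\pi_1(H)=\Lambda$. The subgroup $\langle\gt:g\in c\rangle/\Lambda$ of $H$ maps isomorphically onto $G\subset H_0$. We may thus regard $G$ as a subgroup of $H$, and then
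\begin{equation}\label{eq:exp}
\exp_H(2\pi is_g)=g\qquad\text{for all }g\in c .
\end{equation}

The sum of the $s_g$ over a conjugacy class is central and has rational eigenvalues. Fix a positive integer $m$ so divisible that
\[
\mu_g:=ms_g\quad(g\in c),\qquad \zeta_j:=\sum_{g\in C_j}\mu_g\quad(1\le j\le k)
\]
are cocharacters of $H$, and so that $[\zeta_j]=\sum_{g\in C_j}[\mu_g]$. The last equality always holds modulo torsion, so it can be arranged by replacing $m$ with a multiple. Put
\[
\zeta:=\zeta_1+\dots+\zeta_k .
\]
This central cocharacter acts on $V_\rho$ by an integer $z_\rho$. It is positive for $\rho\in\Gh$ because $c$ generates $G$.

\subsection{The bundle $P_Y$}

Let $Y\to X$ be a cover of type $c$. Away from the branch points, put $P_Y:=Y\times^GH$. Near a branch point, choose a coordinate $z$ and a multivalued section $y$ with local monodromy $g$. By \eqref{eq:exp}, the section $y\cdot z^{-s_g}$ is single-valued. We extend $P_Y$ over the branch point by declaring this section to be a frame. Other choices of $y$ and $z$ multiply the frame on the right by a holomorphic function with values in $H$, so the extension is well defined. It is a version of Deligne's canonical extension \cite{De}.

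\begin{prop}\label{prop:assoc}
For all $\rho\in\Gh$ we have $E_\rho(Y)\cong P_Y\times^HV_\rho$.
\end{prop}

\begin{proof}
The sheaf $E_\rho(Y)^\vee$ consists of the holomorphic functions $F:Y\to V_\rho^*$ with $F(yg)=g^{-1}F(y)$. Away from the branch points it is $P_Y\times^HV_\rho^*$. At a branch point, $s_g$ acts on the dual $\fh$-module $V_\rho^*$ with eigenvalues $-t$, where $0\le t<1$. The corresponding component of $F(y)$ is $z^t$ times a single-valued function, and it is bounded exactly when that function is holomorphic. Thus $F$ is holomorphic on $Y$ if and only if $F(y\cdot z^{-s_g})=z^{s_g}F(y)$ is holomorphic.
\end{proof}

\begin{thm}\label{thm:main}
There is a constant $K$, depending only on $G$ and $c$, with the following property. For every curve $X$, every $H$-bundle $P$ on $X$, and every line bundle $L$ with
\[
\deg L\ge K(\|P\|+g_X+1),
\]
there is a connected $G$-cover $Y\to X$ of type $c$ such that $P_Y\cong P\otimes L^\zeta$.
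\end{thm}

Main Result~\ref{res:two} follows at once. Theorem~\ref{thm:main} and Proposition~\ref{prop:assoc} show that its version of (a) implies (c). Clearly (c) implies (b). Given (b), the bundle $P_Y\otimes L^{-\zeta}$ induces the family $(E_\rho)$. The proof of Theorem~\ref{thm:main} occupies the next three sections.

\section{Covers of the projective line}

We now construct the covers of $\PP^1$ that will serve as tails. Let $w$ be the coordinate on $\Aff^1\subset\PP^1$.

\subsection{Patches and their exponents}

\begin{df}
A \emph{patch} consists of a cover $Y\to\PP^1$ of type $c$, unramified over $\infty$, a section $y$ of $Y$ near $\infty$, and a frame $\sigma$ of $P_Y$ over $\Aff^1$, such that near $\infty$
\begin{equation}\label{eq:patch}
\sigma=y\cdot u(1/w)\,w^{-\nu}.
\end{equation}
Here $\nu$ is a cocharacter and $u$ is a holomorphic germ with values in $H$ and $u(0)=1$. We call $\nu$ the \emph{exponent} of the patch and $u'(0)\in\fh$ its \emph{first coefficient}. The patch is \emph{connected} if $Y$ is connected.
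\end{df}

Any cover of type $c$ with $P_Y\cong\cO(\nu)$ gives a patch whose exponent is conjugate to $\nu$. Indeed, put $\infty$ at an unbranched point, and choose $\sigma$ so that $\sigma w^\nu$ is a frame at $\infty$. Then \eqref{eq:patch} holds for some holomorphic $u$, and we replace $\sigma$ by $\sigma u(0)^{-1}$. We will call a cocharacter simply an \emph{exponent} if it is the exponent of some patch.

\begin{ex}\label{ex:cyclic}
Let $g\in c$ and $n\ge1$, and choose distinct points $x_1,\dots,x_{nm}\in\Aff^1$. There is a $G$-cover, induced from a $\langle g\rangle$-cover, with local monodromy $g$ at each of these points and no other branching. Its bundle has the frame $y\cdot\prod_i(w-x_i)^{-s_g}$ over $\Aff^1$. Hence $n\mu_g$ is an exponent.
\end{ex}

\begin{lm}\label{lm:type}
For every $\gamma\in\Lambda$ there is an exponent whose class lies in $\gamma+\Z_{\ge0}[\zeta]$.
\end{lm}

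\begin{proof}
The elements $\gt^m=[\mu_g]$ are central in $\Ht$, and their product over $g\in c$ is $[\zeta]$. So $\gt^{-1}[\zeta]$ is a positive word in the generators $\tilde h$, $h\in c$. After adding a nonnegative multiple of $[\zeta]$, we may therefore assume that $\gamma=\gt_1\cdots\gt_n$ with $g_i\in c$. Then $g_1\cdots g_n=1$. By the Riemann existence theorem there is a patch whose section $y$ has monodromy $g_i$ along the $i$th of a standard system of loops around points $x_1,\dots,x_n$. We number the loops so that the monodromy along a large circle is the product $g_1\cdots g_n$.

Write $y=\sigma F$, and lift the multivalued function $F$ to $\Ht$. Near $x_i$ it has the form $h_i(w)(w-x_i)^{s_{g_i}}$ with $h_i$ holomorphic. So continuation along the $i$th loop multiplies the lift on the right by $\gt_i$. Near $\infty$ we have $F=w^\nu u^{-1}$, so continuation along a large circle multiplies it by $[\nu]$. Hence $[\nu]=\gamma$.
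\end{proof}

Given distinct points $x_i$ of a curve, with local coordinates $z_i$, and cocharacters $\nu_i$, we write $P(\sum\nu_ix_i)$ for the $H$-bundle that has a frame $y$ away from the $x_i$ and the frame $y\cdot z_i^{-\nu_i}$ near $x_i$. The $\nu_i$ need not commute. The topological type of this bundle is $\sum[\nu_i]$.

\subsection{Central patches}

\begin{prop}\label{prop:central}
Let $\eta=\sum_jn_j\zeta_j$, where $n_1,\dots,n_k$ are positive integers. For every sufficiently large $n$ there are connected patches with exponent $n\eta$, and their first coefficients span $\fh$.
\end{prop}

The proof rests on a vanishing theorem for modifications of a trivial bundle. Its first step is the familiar comparison between filtrations and Hermitian operators, as in \cite{To}.

\begin{lm}\label{lm:vanish}
Let $W$ be a Hermitian vector space of dimension $r\geq 1$, and let $a_1,\dots,a_q$ be self-adjoint operators on $W$ with integer eigenvalues. Suppose that $a:=\sum a_j$ is negative semidefinite, and that no nonzero subspace of $\ker a$ is stable under all the $a_j$.

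Given distinct points $x_{jt}\in\Aff^1$, for $1\le j\le q$ and $1\le t\le n$, let $\cW_n$ be the sheaf of meromorphic $W$-valued functions $\phi$ on $\PP^1$ such that $(w-x_{jt})^{a_j}\phi$ is holomorphic at $x_{jt}$ and $\phi$ is holomorphic elsewhere. For every sufficiently large $n$, the points can be chosen so that $H^0(\PP^1,\cW_n)=0$.
\end{lm}

\begin{proof}
We choose the points $q$ at a time. Suppose that $\cW_n=\bigoplus\cO(e_i)$ has been constructed, with $e_1\ge\dots\ge e_r$. Let $F_i$ be the sum of the first $i$ summands. The line bundle $\det F_i$ is generically spanned by a rational function $v_i$ with values in $\bigwedge^iW$. Let $a_j$ act on $\bigwedge^iW$ as a derivation, and let $\delta_{ij}$ be its least eigenvalue for which the component of $v_i$ is not identically zero.

Let $U\subset W$ be the fibre of $F_i$ at a general point, $v$ the value of $v_i$ there, and $\Pi_U$ the orthogonal projection onto $U$. Then
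\[
\delta_{ij}\le\frac{\langle a_jv,v\rangle}{\langle v,v\rangle}=\tr(a_j\Pi_U).
\]
Equality holds only if $v$ is an eigenvector, that is, only if $U$ is stable under $a_j$. Also $\tr(a\Pi_U)\le0$, with equality only if $U\subset\ker a$. By hypothesis these equalities cannot all hold. Hence the integer $B_i:=\sum_j\delta_{ij}$ is at most $-1$, for $1\le i\le r$.

Choose the next $q$ points away from the earlier ones, and away from the zeros and poles of all the nonzero eigencomponents of the $v_i$. The saturation of $F_i$ in $\cW_{n+1}$ then has degree $\deg F_i+B_i$. So $\cW_{n+1}$ is filtered by line bundles of degrees $e_i+b_i$, where $b_i=B_i-B_{i-1}$ and $B_0=0$. We have $|b_i|\le M:=2r\sum\|a_j\|$, and $M\ge1$.

Put $\tau=1/(2rM^2)$ and $\Phi_n=\sum_i\exp(\tau e_i)$. The splitting type of $\cW_{n+1}$ is majorized by that of its associated graded bundle. By convexity, and because $\exp(s)\le1+s+s^2$ for $|s|\le1$,
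\[
\Phi_{n+1}\le\sum_i\exp(\tau e_i+\tau b_i)\le(1+\tau^2M^2)\Phi_n+\tau\sum_ib_i\exp(\tau e_i).
\]
The $e_i$ are nonincreasing and $B_i\le-1$, so summation by parts gives
\[
\sum_ib_i\exp(\tau e_i)\le-\exp(\tau e_1)\le-\Phi_n/r .
\]
Thus $\Phi_{n+1}\le(1-\tau/(2r))\Phi_n$. For large $n$ we have $\Phi_n<1$, and then every $e_i$ is negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
\emph{Step 1.} Let $\Pi_g$ be the orthogonal projection of $\fh$ onto $\C s_g$. We apply Lemma~\ref{lm:vanish} to $W=\fh$ and the operators
\[
\ad\mu_g-\Pi_g\qquad(g\in c),
\]
where each $g\in C_j$ is repeated $n_j$ times. The two terms are self-adjoint, commute, and have integer eigenvalues. Since $\eta$ is central, the sum $a$ of the operators is $-\sum\Pi_g$, which is negative semidefinite. Suppose that $U\subset\ker a$ is stable under all the operators. Then $U$ is orthogonal to every $s_g$, and hence stable under every $\ad s_g$. So $U^\perp$ contains the $s_g$ and is stable under the $\ad s_g$. It follows that $U^\perp=\fh$, as required.

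For large $n$ we obtain points $x_i\in\Aff^1$ and elements $g_i\in c$, with each element of $C_j$ occurring $nn_j$ times. Put $Q=P(\sum\mu_{g_i}x_i)$. The sheaf of the lemma is the subsheaf $\cN\subset\ad Q$ of sections $\phi$ such that
\[
\tr\bigl(\phi(x_i)\mu_{g_i}\bigr)=0\qquad\text{for all }i,
\]
where $\phi(x_i)$ is computed in the frame $y\cdot(w-x_i)^{-\mu_{g_i}}$. Thus $H^0(\cN)=0$.

\emph{Step 2.} Let the $x_i$ vary. Under Serre duality, the Kodaira--Spencer class of $\partial/\partial x_i$ sends $\phi\,dw\in H^0(\ad Q\otimes\omega_{\PP^1})$ to $\pm\tr(\phi(x_i)\mu_{g_i})$. So the cokernel of the Kodaira--Spencer map is dual to $H^0(\cN\otimes\omega_{\PP^1})$, which is zero. The bundle $Q$ has topological type $[n\eta]$, so $\cO(n\eta)\spz Q$ by Lemma~\ref{lm:P1}. After an arbitrarily small motion of the $x_i$ we therefore have $Q\cong\cO(n\eta)$. By semicontinuity we still have $H^0(\cN)=0$.

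\emph{Step 3.} Replace each $x_i$ by $m$ nearby points $x_{i1},\dots,x_{im}$, which are allowed to coincide. On a small circle around $x_i$, replace the transition function $(w-x_i)^{-\mu_{g_i}}$ by the nearby branch of $\prod_t(w-x_{it})^{-s_{g_i}}$. This is a holomorphic deformation of $Q$. It is trivial, because $\ad Q$ is a trivial bundle and so has no $H^1$. Hence there are frames $\sigma$ over $\Aff^1$ which depend holomorphically on the parameters and satisfy \eqref{eq:patch} with $\nu=n\eta$. In particular $A:=u'(0)$ is a holomorphic function of the $x_{it}$.

We claim that $A$ is a submersion at the initial point. It is enough to use the locus where $x_{it}=x_i$ for all $t$, on which the following computation is the usual one for isomonodromic deformations. Regard $\sigma$ as an $H$-valued function by means of $y$. Near $x_j$ it equals $(w-x_j)^{-\mu_{g_j}}h_j$, with $h_j$ holomorphic in $w$ and in the parameters. So the only pole of $\sigma^{-1}\partial\sigma/\partial x_i$ on $\Aff^1$ is a simple pole at $x_i$, with residue
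\[
R_i=\Ad\bigl(h_i(x_i)^{-1}\bigr)\mu_{g_i}.
\]
Because $\eta$ is central, its expansion at $\infty$ begins with $(\partial A/\partial x_i)\,w^{-1}$. Therefore $\partial A/\partial x_i=R_i$. If $\phi\in\fh$ satisfies $\tr(\phi R_i)=0$ for all $i$, then the global section of $\ad Q$ which equals $\phi$ in the frame $\sigma$ belongs to $\cN$, so $\phi=0$. Thus the $R_i$ span $\fh$, and the claim follows.

When the $x_{it}$ are distinct, the bundle is $P_Y$ for a cover $Y$ that is trivial outside the small discs and is as in Example~\ref{ex:cyclic} over each of them. This cover is connected, since its monodromy group contains $c$. Such parameters are dense, so their values of $A$ span $\fh$.
\end{proof}

\section{Grafting patches onto a curve}

A \emph{model} on $X$ is a bundle $P(\sum\nu_ix_i)$ in which every $\nu_i$ is an exponent. We show here that any bundle which degenerates to a model is realized after a twist. By Proposition~\ref{prop:central}, we can fix $n_0\geq 1$ such that for all $n\ge n_0$ the first coefficients of the connected patches with exponent $n\zeta$ span $\fh$.

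\begin{prop}\label{prop:graft}
Let $Q$ be a model on $X$ and let $P\spz Q$. If
\[
\deg L\ge n_0\bigl(2h^1(X,\ad Q)+2g_X+3\bigr),
\]
then $P\otimes L^\zeta\cong P_Y$ for a connected cover $Y\to X$ of type $c$.
\end{prop}

\begin{proof}
Put $h=h^1(X,\ad Q)$. All the points chosen below are distinct from each other and from the points of the model, so $Q$ has the frame $y$ near them. Let $p$ be such a point, $z$ a coordinate at $p$, and $A\in\fh$. The cocycle $A/z$ on a punctured disc defines a class in $H^1(\ad Q)$, whose pairing with $\phi\,dz\in H^0(\ad Q\otimes\omega_X)$ is $\tr(A\phi(p))$. For $\phi\neq0$, this is nonzero for some $p$ and some first coefficient $A$ of a connected patch with exponent $n_0\zeta$. By induction we can choose $h$ points, and such a patch for each, so that the resulting classes form a basis of $H^1(\ad Q)$. Do this twice, and let $D$ be the sum of the $2h$ points.

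Choose a further point $p_0$, and an integer $n_1\equiv\deg L\pmod{n_0}$ with $n_0\le n_1<2n_0$. The bundle $L(-n_0D-n_1p_0)$ has an $n_0$th root of degree at least $2g_X+1$. This root is $\cO(D')$ for a reduced divisor $D'$ avoiding all the earlier points. Assign connected patches with exponent $n_0\zeta$ to the points of $D'$, and one with exponent $n_1\zeta$ to $p_0$. Including the points of the model, we now have points $x_i$ and patches $(Y_i,y,\sigma_i)$, with exponents $\nu_i$ and germs $u_i$, such that
\[
P\Bigl(\sum\nu_ix_i\Bigr)\cong Q\otimes L^\zeta .
\]

Choose disjoint closed coordinate discs $|z_i|\le1$ around the $x_i$. For small $\epsilon=(\epsilon_i)$, let $Q_\epsilon$ be the bundle with a frame $y$ outside the discs $|z_i|\le1/2$ and a frame over each disc $|z_i|<1$, where on the annulus between them the latter is
\begin{equation}\label{eq:graft}
y\cdot u_i(\epsilon_i/z_i)\,z_i^{-\nu_i}.
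\end{equation}
This is a holomorphic family with $Q_0=Q\otimes L^\zeta$.

Suppose that no $\epsilon_i$ is zero. Pull $Y_i$ back to the $i$th disc by $w=z_i/\epsilon_i$, and use the section $y$ to glue it to the trivial cover outside the discs. The result is a cover $Y_\epsilon$ of type $c$. It is connected because the patch at $p_0$ is connected. By \eqref{eq:patch}, the frame $\sigma_i\epsilon_i^{-\nu_i}$ equals \eqref{eq:graft}. Hence $P_{Y_\epsilon}\cong Q_\epsilon$.

Let $\kappa$ be a classifying map of the family $(Q_\epsilon)$, with values in $H^1(\ad Q_0)=H^1(\ad Q)$. For $x_i\in D$, the Kodaira--Spencer class of $\partial/\partial\epsilon_i$ is, up to sign, that of $u_i'(0)/z_i$. These classes include two disjoint bases. So, for every index $i$, the map $(\kappa,\epsilon_i)$ is a submersion at $0$, and we may shrink the parameter space so that all these maps are submersions everywhere. Then the image of $\kappa$ is a neighbourhood of $0$, and each locus $\epsilon_i=0$ is nowhere dense in each fibre of $\kappa$.

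Since $P\otimes L^\zeta\spz Q_0$, there is a point $v$ in the image of $\kappa$ with $\cK_v\cong P\otimes L^\zeta$. Choose $\epsilon\in\kappa^{-1}(v)$ with no zero coordinate. Then $Y_\epsilon$ is the required cover.
\end{proof}

\section{Proof of the realization theorem}

We first treat $\PP^1$. That case supplies the exponents needed for other curves.

\begin{prop}\label{prop:exponents}
There is a constant $K_1$ such that, for every cocharacter $\nu$ and every integer $n\ge K_1(\|\nu\|+1)$, some conjugate of $\nu+n\zeta$ is an exponent.
\end{prop}

\begin{proof}
We build a model of the right topological type which is very unstable in each simple factor.

Choose finitely many generators of $\Lambda$ as a monoid, and apply Lemma~\ref{lm:type} to each. The class $[\nu]$ is a sum of $O(\|\nu\|+1)$ of these generators. So there are $O(\|\nu\|+1)$ exponents $\lambda_i$, taken from a fixed finite list, such that
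\[
\sum[\lambda_i]=[\nu]+n'[\zeta],\qquad 0\le n'=O(\|\nu\|+1).
\]

Choose $g_j\in C_j$, and put $\theta_j=t_j|C_j|\mu_{g_j}$ for positive integers $t_1,\dots,t_k$. Since $G\subset H$ and $H$ is connected, both $[\mu_g]$ and $|\mu_g|_\fa$ depend only on the conjugacy class of $g$. In particular $[\theta_j]=t_j[\zeta_j]$. The $s_g$ generate $\fh$, so for each simple ideal $\fa$ there is a first index $j$ with $|\theta_j|_\fa\ne0$. By taking $t_1\gg\dots\gg t_k$, we arrange that for every $\fa$ this index satisfies
\begin{equation}\label{eq:dominate}
|\theta_j|_\fa\ge1+\sum_{i\ne j}|\theta_i|_\fa .
\end{equation}
Choose an integer $t>\max t_j$ and put $\theta_0=\sum_j(t-t_j)\zeta_j$. Multiply $t$ and all the $t_j$ by one large integer. Then all positive multiples of $\theta_0,\dots,\theta_k$ are exponents, by Proposition~\ref{prop:central} and Example~\ref{ex:cyclic}. These choices do not depend on $\nu$.

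For $N\ge1$ and distinct points $x_i,p_j\in\PP^1$, consider the model
\[
Q=P\Bigl(\sum_i\lambda_ix_i+\sum_{j=0}^kN\theta_jp_j\Bigr)\cong\cO(\nu').
\]
Its topological type is $[\nu+(n'+Nt)\zeta]$. The number $|\nu'|_\fa$ is the largest degree of a line subbundle of $Q\times^H\fa$. Take $j$ as in \eqref{eq:dominate}, and take an eigenvector of $\ad\theta_j$ in $\fa$ for the largest eigenvalue. Through the frame $y$ it gives a rational section of $Q\times^H\fa$. This section vanishes to order $N|\theta_j|_\fa$ at $p_j$. At any other point of the model, with exponent $\lambda$, it has a pole of order at most $|\lambda|_\fa$. Therefore
\[
|\nu'|_\fa\ge N-O(\|\nu\|+1).
\]
In the other direction, $|\nu'|_\fa=O(N+\|\nu\|+1)$, because $\ad Q$ is contained in the twist of a trivial bundle by a divisor of that degree.

By Lemma~\ref{lm:P1}, we can choose $N=O(\|\nu\|+1)$ so that $\cO(\nu+(n'+Nt)\zeta)\spz Q$. Then $h^1(\ad Q)=O(\|\nu\|+1)$. For a suitable $K_1$, Proposition~\ref{prop:graft} shows that $\cO(\nu+n\zeta)$ is the bundle of a cover of type $c$ whenever $n\ge K_1(\|\nu\|+1)$. This cover gives the required patch.
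\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $b=\|P\|+g_X+1$. Choose $x\in X$, and let $\nu$ and $M_j$ be as in Lemma~\ref{lm:degen}. Write $M_j=\cO(D_j-(2g_X+1)x)$, where the $D_j$ are reduced effective divisors, disjoint from each other and from $x$. Put $\nu'=\nu-(2g_X+1)\sum\eta_j$. Then $\|\nu'\|=O(b)$ and
\[
P\spz\cO(x)^{\nu'}\otimes\bigotimes_j\cO(D_j)^{\eta_j}.
\]
By Proposition~\ref{prop:exponents}, there are integers $n'=O(b)$ and $n''=O(1)$ such that a conjugate $\lambda$ of $\nu'+n'\zeta$, and each of the central cocharacters $\eta_j+n''\zeta$, is an exponent. Put
\[
L_0=\cO\Bigl(n'x+n''\sum_jD_j\Bigr),\qquad Q=P\Bigl(\lambda x+\sum_j(\eta_j+n''\zeta)D_j\Bigr).
\]
Then $Q$ is a model and $P\otimes L_0^\zeta\spz Q$. The bundle $\ad Q$ is a sum of line bundles whose degrees are $O(b)$, so $h^1(\ad Q)=O(b)$. Also $\deg L_0=O(b)$. Hence, for a suitable $K$ and any $L$ with $\deg L\ge Kb$, Proposition~\ref{prop:graft} applies to $P\otimes L_0^\zeta$ and the line bundle $L\otimes L_0^{-1}$. It gives a connected cover with $P_Y\cong P\otimes L^\zeta$.
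\end{proof}

\section{Covers with unrestricted ramification}

In this last section we take $c=G\setminus\{1\}$, compute $H$, and deduce Main Result~\ref{res:one}.

\subsection{The structure of $H$}

We need one fact from the classification of spherical space forms: an irreducible fixed-point-free complex representation of dimension at least two cannot be realized over the real numbers \cite[\S7.2]{Wo}. If such a representation is self-dual, its invariant form is therefore alternating.

Let $T_\Theta=\Theta\otimes\C^\times$, and fix invariant pairings $\langle\ ,\ \rangle:V_\rho\otimes V_{\rho^*}\to\C$. Let $H'$ be the group of all $((x_\rho),t)\in\prod_{\rho\in\Gh}\mathrm{GL}(V_\rho)\times T_\Theta$ such that
\begin{align*}
\det x_\rho&=t^{d_\rho}&&\text{for all }\rho,\\
\langle x_\rho v,x_{\rho^*}v'\rangle&=t^{\beta_\rho}\langle v,v'\rangle&&\text{for all fixed-point-free }\rho\text{ and all }v,v'.
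\end{align*}

\begin{thm}\label{thm:H}
If $c=G\setminus\{1\}$, then $H\cong H'$, compatibly with the actions on the $V_\rho$. A family $(E_\rho)$ is induced from an $H$-bundle if and only if it is admissible.
\end{thm}

Let $\iota$ be the linear anti-involution of $\C[G]$ with $\iota(g)=g^{-1}$. Its $(-1)$-eigenspace is the Plesken Lie algebra, whose decomposition is described in \cite{CT,Ma2}. Note that
\begin{equation}\label{eq:sym}
\iota(s_g)=s_{g^{-1}},\qquad s_g+s_{g^{-1}}=1-e_g,
\end{equation}
where $e_g$ is the averaging idempotent of $\langle g\rangle$. The next lemma is a form of the classical fact that the sawtooth functions span the odd functions on a cyclic group; compare \cite[\S5]{Re}.

\begin{lm}\label{lm:plesken}
The algebra $\fh$ contains $g-g^{-1}$ for all $g\in G$.
\end{lm}

\begin{proof}
The Fourier series of the sawtooth function gives
\[
s_g-s_{g^{-1}}=\frac{i}{\pi}\sum_{n\ge1}\frac{g^n-g^{-n}}{n}.
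\]
Let $\psi$ be a linear form on $\C[G]$ that vanishes on $\fh$, and put $\phi(g)=\psi(g-g^{-1})$. Then $\sum_n\phi(g^n)/n=0$ for every $g$. Suppose that $\phi\ne0$, and choose $g$ of least order $r$ with $\phi(g)\ne0$. The function $n\mapsto\phi(g^n)$ is odd and is supported on the units modulo $r$. So it is a combination $\sum c_\chi\chi$ of odd Dirichlet characters modulo $r$. Applying the vanishing to $g^j$, for each unit $j$, gives $\sum_\chi c_\chi\chi(j)L(1,\chi)=0$. Since $L(1,\chi)\ne0$, every $c_\chi$ is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $S$ be the kernel of $H'\to T_\Theta$. It is a product with the following factors: $\mathrm{SL}(V_\rho)$ for each $\rho$ that is not fixed-point-free, $\mathrm{Sp}(V_\rho)$ for each self-dual fixed-point-free $\rho$, and one copy of $\mathrm{SL}(V_\rho)$ for each remaining pair $\{\rho,\rho^*\}$. In particular $S$ is connected and simply connected.

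In the Lie algebra $\fh'$ of $H'$, the component in $\Theta\otimes\C$ is the vector of traces of the other components. So we may regard $\fh'$ as a subalgebra of $\C[G]$. By \eqref{eq:sym} it contains every $s_g$, whence $\fh\subset\fh'$. The vectors $\age(g)$ span $\Theta\otimes\C$. Therefore $H'\to T_\Theta$ is onto, $H'$ is connected, and $\pi_1(H')=\Theta$.

To prove that $\fh=\fh'$, it remains to show that $\fh$ contains the Lie algebra of $S$. Fix $\rho$ of dimension at least two. Let $\cA\subset\C[G]$ be the ideal belonging to $\{\rho,\rho^*\}$. Let $\cA^-$ be the $(-1)$-eigenspace of $\iota$ in $\cA$, and let $\cA^+_0$ consist of the $\iota$-invariant elements of $\cA$ with trace zero. By Lemma~\ref{lm:plesken} we have $\cA^-\subset\fh$. There are three cases:
\[
\begin{array}{c|c|c}
\rho&\cA^-&\cA^+_0\\\hline
\text{orthogonal}&\mathfrak{so}(V_\rho)&\mathrm{Sym}^2V_\rho/\C\\
\text{symplectic}&\mathfrak{sp}(V_\rho)&\textstyle\bigwedge^2V_\rho/\C\\
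\text{not self-dual}&\mathfrak{gl}(V_\rho)&\mathfrak{sl}(V_\rho)
\end{array}
\]
If $\rho$ is fixed-point-free, then $\cA^-$ already contains the Lie algebra of the corresponding factor of $S$.

Otherwise some $e_g$ is not a scalar on $V_\rho$. The $\cA^-$-module $\cA^+_0$ has no invariants, so $[\cA^-,e_g]\neq0$. By \eqref{eq:sym} this bracket lies in $\fh\cap\cA^+_0$. Thus $\fh\cap\cA^+_0$ is a nonzero submodule, and it is stable under $*$. Now $\cA^+_0$ is irreducible unless $\cA^-=\mathfrak{so}_2$. In that case its proper nonzero submodules are two lines spanned by nilpotent elements, and neither is stable under $*$. Hence $\cA^+_0\subset\fh$ in all cases. So $\fh$ contains $\mathfrak{sl}(V_\rho)$ and $\mathfrak{sl}(V_{\rho^*})$, and we conclude that $\fh=\fh'$.

Thus $H'$ is a covering group of $H_0$, and we must show that $\pi_1(H')=\Lambda$ inside $\pi_1(H_0)$. The vector of traces, divided by $2\pi i$, integrates to a homomorphism $\mathbf t:\Ht\to\Theta\otimes\C$ with $\mathbf t(\gt)=\age(g)$. Its kernel is connected and covers the simply connected subgroup $S\subset H_0$. So $\mathbf t$ is injective on $\pi_1(H_0)$. It maps $\pi_1(H')$ onto $\Theta$.

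Since $\det\rho(g)=\exp(2\pi i\tr(s_g|V_\rho))$, a word in the $\gt^{\pm1}$ is sent into $\Theta$ by $\mathbf t$ if and only if its image in $G$ lies in $[G,G]$. Such a word can be multiplied by commutators so that its image in $G$ is trivial, and this does not change $\mathbf t$. Hence $\mathbf t(\Lambda)=\Theta$ as well, and $H\cong H'$.

Finally, a $T_\Theta$-bundle is the same, up to isomorphism, as a homomorphism $\ell:\Theta^\vee\to\Pic(X)$. So an $H'$-bundle induces an admissible family. Conversely, suppose that $(E_\rho)$ is admissible, and choose pairings as in Definition~\ref{df:adm}, one for each set $\{\rho,\rho^*\}$. Choose isomorphisms $\det E_\rho\cong\ell(d_\rho)$ compatible with them. For a self-dual fixed-point-free $\rho$, use the Pfaffian of the pairing. For a fixed-point-free pair $\rho\not\cong\rho^*$, choose one isomorphism freely and obtain the other from the determinant of the pairing. The local trivializations of the $E_\rho$ and of the $T_\Theta$-bundle that respect all these data form an $H'$-bundle, and it induces $(E_\rho)$.
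\end{proof}

Together with Main Result~\ref{res:two}, this proves Main Result~\ref{res:one}.

\subsection{Examples}

\begin{ex}
If $G$ is abelian, then $H=T_\Theta$, and only the conditions on determinants remain. The same conditions suffice for a nonabelian simple group. Such a group has no fixed-point-free representation, since an involution would act in it as $-1$ and so be central.

For $G=A_5$, the nontrivial representations have dimensions $3,3,4,5$. The elements of orders $2$, $3$ and $5$ have ages $(1,1,1,1)$, $(1,1,1,2)$ and $(1,1,2,2)$. So $\Theta\subset\Z^4$ is cut out by the equality of the first two coordinates. Thus four bundles $E_3,E_{3'},E_4,E_5$ of these ranks come from an $A_5$-cover after a twist if and only if $\det E_3\cong\det E_{3'}$.
\end{ex}

\begin{ex}
The second condition in Definition~\ref{df:adm} cannot be dropped. Let $G$ be the nonabelian group $\Z/7\rtimes\Z/9$, and let $\rho$ be a faithful irreducible representation. Then $\rho$ has dimension three, is fixed-point-free, and is not self-dual. For every $G$-cover, $E_{\rho^*}(Y)$ is a twist of $E_\rho(Y)^\vee$ by a line bundle. No condition on determinants implies this.
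\end{ex}

\begin{ex}
Let $G=S_d$, which has no fixed-point-free representation, and let $\rho$ be the standard representation. If $g$ is a transposition, then $2\age(g)\in\Theta$ has $d_\rho=1$. Hence any bundle $E$ of rank $d-1$ is the member $E_\rho$ of an admissible family. Apply Main Result~\ref{res:one} to the bundles $E(jx)$ for $0\le j<z_\rho$, and extract roots of line bundles. This recovers the main theorem of \cite{DP} over $\C$.

If one allows only simple branching, then $c$ is the class of transpositions and Main Result~\ref{res:two} applies instead. Here $[\fh,\fh]$ is the derived algebra of the Lie algebra of transpositions, whose simple factors were found by Marin \cite{Ma1}. The exterior power and duality relations of \cite{CVZ} follow from the reduction of structure group to $H$. Our theorem shows that, up to twist, this reduction is the only constraint.
\end{ex}

\end{document}
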